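\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpt}{\mathbf{F}_p^\times}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
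\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Algebraic twists with composite moduli, without the $\delta$-symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Lin and Michel for sums of $\GL_3$ Hecke eigenvalues against trace functions of composite moduli. Dirichlet's approximation theorem takes the place of the $\delta$-symbol, and no hypothesis on the local monodromy of the sheaf is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_\pi(n)$ be the coefficients of an automorphic $L$-function, let $K$ be a $q$-periodic function of algebraic origin, and let $V$ be a smooth cut-off. One expects a power saving in the sum
$$\sum_{n\geq 1}\lambda_\pi(n)K(n)V\Bigl(\frac nX\Bigr),$$
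and the shorter the sum, the harder this is to prove. In degree $3$ there are two benchmarks:
\begin{itemize}
\item[--] the \emph{convexity range} $X=q^{3/2}$, which governs subconvexity for twists by Dirichlet characters;
\item[--] the \emph{arithmetic progression range} $X=q$, which governs the distribution of $\lambda_\pi(n)$ in progressions of large modulus.
\end{itemize}

For $q$ prime, Kowalski, Lin, Michel and Sawin \cite{KLMS} obtained a power saving down to $X=q^{4/3+\eta}$. Munshi \cite{Mun} had shown, for Dirichlet characters, how to profit from a factorization of $q$. Building on this and on \cite{LMS,LM1}, Lin and Michel \cite{LM2} reached $X=q^{6/5+\eta}$ when $q$ has a prime factor of size $q^{2/5}$. This note gives a simpler proof of their theorem, in a somewhat stronger form.

The setting is as follows.
\begin{itemize}
\item $\varphi$ is a fixed Hecke--Maass cusp form for $\mathrm{SL}_3(\Zz)$, with Fourier coefficients $\lambda_\varphi(n,r)$ and $\lambda_\varphi(1,1)=1$.
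\item $q=q_0q_1$, where $q_0$ is a prime not dividing $q_1$, and $K(n)=K_0(n)K_1(n)$.
\begin{itemize}
\item[$\bullet$] $K_0$ is the trace function of a geometrically irreducible middle extension $\ell$-adic sheaf $\mcF$ on $\Aa^1_{\mathbf{F}_{q_0}}$, pure of weight $0$. Its complexity (the rank, plus the number of singularities, plus the sum of the Swan conductors) is at most $C_0$.
\item[$\bullet$] $K_1:\Zz/q_1\Zz\to\Cc$ is arbitrary.
\end{itemize}
\item $V$ is a smooth function supported in $[1,2]$, and $Z\geq1$ is such that
\begin{equation}\label{V}
V^{(j)}(x)\ll_j Z^j\qquad(j\geq0).
\end{equation}
\item For a periodic function $f$ on $\Zz$, we write $\Ee f$ for its mean value and $\|f\|^2=\Ee|f|^2$. The Fourier transform modulo $k$ is $\widehat f(n)=k^{-1/2}\sum_{x\mods k}f(x)e(nx/k)$.
\end{itemize}
Implied constants may depend on $\eps$, $\varphi$, $C_0$ and the constants in \eqref{V}.

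\begin{theorem}\label{main}
For all $X>0$ and $\eps>0$,
$$\mcC:=\sum_{n\geq1}\lambda_\varphi(n,1)K(n)V\Bigl(\frac nX\Bigr)\ll X^\eps\|K_1\|\,(XZ)^{3/4}\bigl(q_0^{3/4}+q_1^{1/2}\bigr).$$
\end{theorem}

Lin and Michel call $\mcF$ \emph{good} when it is non-trivial and $1$ is not among its slopes at infinity. Their main result \cite[Thm.~1.2]{LM2} is the following consequence of Theorem \ref{main}.

\begin{corollary}[Lin--Michel]\label{LM}
Suppose that $\mcF$ is good and that $X\geq Z^4q^2q_0^{-2}$. For every integer $r\geq1$,
$$\sum_{n\geq1}\lambda_\varphi(n,r)K(n)V\Bigl(\frac nX\Bigr)\ll X^\eps Z\|\widehat{K_1}\|_\infty r^{1/2}\Bigl(X^{1/4}q^{1/2}q_0^{1/2}+X^{3/4}q_0^{3/4}+\frac{X^{3/4}q^{1/2}}{q_0^{1/2}}\Bigr).$$
\end{corollary}

\begin{remark}
(a) Neither of the two hypotheses of the corollary will be used. Moreover the first term can be dropped, and $Z\|\widehat{K_1}\|_\infty r^{1/2}$ can be replaced by $Z^{3/4}\|K_1\|r^{5/14+\eps}$; see \eqref{general-r}.

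(b) For $q_0\asymp q^{2/5}$ and $Z=\|K_1\|=1$ the bound is $X^{3/4+\eps}q^{3/10}$. This is the estimate behind the subconvexity exponent $3/4-3/40$ in \cite{LM2}.
\end{remark}

\subsection*{Principle of the proof}
We expand $K$ in additive characters, with frequencies $h/q_1+u/q_0$. By Dirichlet's theorem, each $h/q_1$ is close to a fraction $a/(cq_0)$ with $c\leq (X/q_0Z)^{1/2}$. We absorb the difference into the weight and apply Voronoi summation modulo $cq_0$. The Cauchy--Schwarz inequality and partial summation then leave two terms. The first is a mean square, which Plancherel's formula carries back to the mean square of $K$. The second involves incomplete sums of periodic functions, which we complete as in the P\'olya--Vinogradov inequality. The complete sums have square-root cancellation provided that $a/c \bmod q_0$ is finite and is not a singularity of the Fourier transform of $\mcF$. The other $h$ are either few enough to be discarded, or have an exact approximation and are easy to treat directly.

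Rational approximation followed by Voronoi summation is the method of Jutila \cite{Jut} and, on $\GL_3$, of Miller \cite{Mil}, whose bound reappears as \eqref{miller}. Forcing $q_0$ into the denominator is the counterpart of Munshi's conductor lowering \cite{Mun}. The Cauchy--Schwarz step and the resulting sums modulo $q_0$ are essentially those of \cite{LM2}. The idea of bounding these sums by showing that a sheaf has exactly one finite singularity comes from \cite{LMS,LM2}. Mean square bounds have been used before in place of stationary phase, for instance in \cite{Hua}.

Compared with \cite{LM2}, the proof has no $\delta$-symbol, hence none of its secondary terms, and it needs no information on Bessel kernels beyond Stirling's formula. On the geometric side, the unshifted correlation sums are bounded trivially, so the automorphisms of $\mcF$ play no role. The study of convolution sheaves imported there from \cite{LMS} is replaced by the fact that the affine line has no non-trivial tame covering.

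\section{Proof of Corollary \ref{LM}}\label{sec-cor}

From now on we write $p=q_0$ and $\lambda(r,n)=\lambda_\varphi(n,r)$; these are the coefficients of the dual form. We have $|\lambda(n,1)|=|\lambda(1,n)|$ and the Hecke relation \cite[\S6.4]{Gol}
\begin{equation}\label{hecke}
\lambda(r,n)=\sum_{d\mid(r,n)}\mu(d)\lambda(r/d,1)\lambda(1,n/d).
\end{equation}
We also use the Kim--Sarnak bound \cite{KS} and the Rankin--Selberg bound (see \cite[\S4.2]{KLMS})
\begin{equation}\label{RS}
\lambda(1,n)\ll n^{5/14+\eps},\qquad \sum_{n\leq x}|\lambda(1,n)|^2\ll x^{1+\eps}.
\end{equation}
Finally $|K_0|\leq C_0$, since a trace function of weight $0$ is bounded by the rank.

By \eqref{hecke}, the sum in Corollary \ref{LM} equals
$$\sum_{d\mid r}\mu(d)\lambda(r/d,1)\sum_{n\geq1}\lambda(1,n)K_0(dn)K_1(dn)V\Bigl(\frac n{X/d}\Bigr).$$
If $p\nmid d$, then $K_0(d\,\cdot)$ is the trace function of $[\times d]^*\mcF$. If $p\mid d$, it is $K_0(0)$ times the trace function of the trivial sheaf. Thus Theorem \ref{main} applies to each inner sum. Since $\|K_1(d\,\cdot)\|^2\leq(d,q_1)\|K_1\|^2\leq d\|K_1\|^2$ and $\sum_{d\mid r}(r/d)^{5/14+\eps}d^{1/2-3/4}\ll r^{5/14+2\eps}$, we obtain
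\begin{equation}\label{general-r}
\sum_{n\geq1}\lambda(r,n)K(n)V\Bigl(\frac nX\Bigr)\ll X^\eps r^{5/14+\eps}\|K_1\|(XZ)^{3/4}\bigl(q_0^{3/4}+q_1^{1/2}\bigr).
\end{equation}
The corollary follows, because $\|K_1\|=\|\widehat{K_1}\|\leq\|\widehat{K_1}\|_\infty$ and $q_1=q/q_0$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{First reductions}
We may assume that $X\geq1/2$ and $\|K_1\|=1$, so that $\|K\|\ll1$. The notation $A\lesssim B$ means that $A\ll X^\eps B$ for every $\eps>0$. By Cauchy--Schwarz and \eqref{RS} we have $\mcC\lesssim X^{1/2}(X+q_1)^{1/2}$. This proves the theorem unless
\begin{equation}\label{range}
p^3Z\leq X\qquad\text{and}\qquad q_1^2Z\leq X,
\end{equation}
which we assume henceforth. In particular $q\leq X$.

\subsection{Voronoi summation}
For $f$ periodic and $w\in C_c^\infty(\Rr_{>0})$, put
$$S(f,w)=\sum_{n\geq1}\lambda(1,n)f(n)w(n).$$
We say that $f$ is \emph{primitive of modulus $Q$} if it has the form
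$$f(n)=\sumstar_{a\mods Q}z_a\,e\Bigl(\frac{an}Q\Bigr),$$
where the star restricts the sum to invertible classes. Primitive functions of different moduli are orthogonal. For such an $f$ we set $f^{[d]}=0$ if $d\nmid Q$, and if $Q=dk$ we set
$$f^{[d]}(n)=\sumstar_{a\mods Q}z_a\Kl_2(\ov an;k),\qquad\text{where}\quad \Kl_2(\ov an;k)=\frac1{\sqrt k}\sumstar_{y\mods k}e\Bigl(\frac{ny+\ov{ay}}k\Bigr).$$
Then $f^{[d]}$ is primitive of modulus $k$, and two applications of Parseval's identity give
\begin{equation}\label{finiteL2}
\|f^{[d]}\|^2=\frac1k\sumstar_{y\mods k}\Bigl|\sum_az_ae\Bigl(\frac{\ov{ay}}k\Bigr)\Bigr|^2\leq\sum_{b\mods k}\Bigl|\sum_{a\equiv b\mods k}z_a\Bigr|^2\leq d\|f\|^2.
\end{equation}

The Voronoi formula of Miller and Schmid \cite{MS} (see \cite[\S4]{BK} or \cite[Lemma 4.2]{KLMS}), applied to each character $e(an/Q)$, reads
\begin{equation}\label{voronoi}
S(f,w)=\sum_\pm\sum_{d,n\geq1}\frac{\lambda(n,d)}{\sqrt{nd}}f^{[d]}(\pm n)\,w^\pm\Bigl(\frac{nd^2}{Q^3}\Bigr).
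\end{equation}
Here we have divided the usual integral transform by $y^{1/2}$. Thus, with $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx$,
\begin{gather*}
w^\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{1/2-s}G^\pm(s)\widetilde w(1-s)\,ds\qquad(\sigma\geq1/2),\\
G^\pm(s)=\frac4{(2\pi)^{3s}}\prod_{j=1}^3\Gamma(s+\nu_j)\Bigl(\prod_{j=1}^3\cos\frac{\pi(s+\nu_j)}2\pm\frac1i\prod_{j=1}^3\sin\frac{\pi(s+\nu_j)}2\Bigr).
\end{gather*}
The parameters $\nu_j$ depend only on $\varphi$, have sum zero, and satisfy $|\mathrm{Re}\,\nu_j|\leq5/14$. Hence $G^\pm$ is holomorphic for $\mathrm{Re}\,s\geq1/2$, and Stirling's formula gives
\begin{equation}\label{stirling}
G^\pm(\sigma+it)\ll_\sigma(1+|t|)^{3(\sigma-1/2)}\qquad(\sigma\geq1/2).
\end{equation}
In particular $G^\pm$ is bounded on the line $\sigma=1/2$. On that line $|1/2-s|\leq|1-s|$, so Plancherel's formula for the Mellin transform yields
\begin{equation}\label{realL2}
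\int_0^\infty|w^\pm(y)|^2\frac{dy}y\ll\int_0^\infty|w(x)|^2dx,\qquad \int_0^\infty|y(w^\pm)'(y)|^2\frac{dy}y\ll\int_0^\infty|xw'(x)|^2dx.
\end{equation}

For $T\geq1$, we call $w$ a \emph{$T$-weight} if it is supported in $[X,2X]$ and $w^{(j)}\ll_j(T/X)^j$ for all $j\geq 0$. The two bounds in \eqref{realL2} are then $O(X)$ and $O(XT^2)$. Integration by parts gives $\widetilde w(1-\sigma-it)\ll_{\sigma,j}X^{1-\sigma}(1+|t|/T)^{-j}$. Taking $\sigma=A+1/2$ and using \eqref{stirling}, we find
\begin{equation}\label{decay}
w^\pm(y)\ll_AX^{1/2}T\Bigl(\frac{T^3}{Xy}\Bigr)^A\qquad(A\geq0).
\end{equation}

\subsection{Cauchy--Schwarz}
Define the \emph{discrepancy} of a periodic function $g$ by
$$D(g)=\sup_I\Bigl|\sum_{n\in I}g(n)-|I|\,\Ee g\Bigr|,$$
where $I$ runs over the bounded real intervals and $|I|$ is the length. Let $\phi$ be smooth on $\Rr_{>0}$, with $\phi'$ integrable and $\phi(\infty)=0$. Inserting $\phi(y)=-\int_y^\infty\phi'$ in both the sum and the integral below, we get for every $Y>0$
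\begin{equation}\label{partial}
\Bigl|\sum_{1\leq n\leq Y}g(\pm n)\phi(n)-\Ee g\int_0^Y\phi(y)\,dy\Bigr|\leq D(g)\int_0^\infty|\phi'(y)|\,dy.
\end{equation}

\begin{proposition}\label{key}
Let $P,T\geq1$ with $PT\leq X$. Let $(f_i)$ be a finite family of primitive functions of moduli $Q_i\leq P$, and let $(w_i)$ be $T$-weights. Then
$$\Bigl|\sum_iS(f_i,w_i)\Bigr|^2\lesssim\frac{(PT)^3}X\,\mathcal M+XT\,\mathcal D+X^{-10}\Bigl(\sum_i\|f_i\|\Bigr)^2,$$
where
$$\mathcal M=\int_0^\infty\Bigl\|\sum_iw_i(x)f_i\Bigr\|^2dx,\qquad \mathcal D=\sum_{i,j}\sum_{d\geq1}D\Bigl(f_i^{[d]}\ov{f_j^{[d]}}\Bigr).$$
\end{proposition}

\begin{proof}
Apply \eqref{voronoi} to each term, and let $N=X^\eps(PT)^3/X$. We have the crude bounds $\lambda(n,d)\ll(nd)^{1/2}$ and $|f_i^{[d]}|\leq P\|f_i\|$. So by \eqref{decay} with $A$ large, the terms with $nd^2>N$ contribute $O(X^{-5}\sum_i\|f_i\|)$.

By \eqref{hecke} and \eqref{RS} we have $\sum_{nd^2\leq N}|\lambda(n,d)|^2/(nd)\lesssim1$. By Cauchy--Schwarz it therefore suffices to bound, for each sign,
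$$B=\sum_{d\leq P}\ \sum_{n\leq N/d^2}\Bigl|\sum_if_i^{[d]}(\pm n)\,w_i^\pm\Bigl(\frac{nd^2}{Q_i^3}\Bigr)\Bigr|^2.$$
Open the square and apply \eqref{partial} with
$$g=f_i^{[d]}\ov{f_j^{[d]}},\qquad\phi(y)=w_i^\pm(yd^2/Q_i^3)\,\ov{w_j^\pm(yd^2/Q_j^3)}.$$
The left-hand sides of \eqref{realL2} are invariant under dilation, so Cauchy--Schwarz gives $\int|\phi'|\ll XT$. Closing the square again in the main term, we obtain
$$B=\sum_{d\leq P}\int_0^{N/d^2}\Bigl\|\sum_iw_i^\pm\Bigl(\frac{yd^2}{Q_i^3}\Bigr)f_i^{[d]}\Bigr\|^2dy+O(XT\mathcal D).$$

Fix $d$, and bound $dy$ by $(N/d^2)\,dy/y$. The functions $f_i^{[d]}$ with different $Q_i$ are orthogonal, so we may separate the moduli and rescale $y$ for each of them. The $d$-th integral is thus at most
\begin{align*}
\frac N{d^2}\sum_Q\int_0^\infty\Bigl\|\sum_{Q_i=Q}w_i^\pm(y)f_i^{[d]}\Bigr\|^2\frac{dy}y
&\leq\frac Nd\sum_Q\int_0^\infty\Bigl\|\sum_{Q_i=Q}w_i^\pm(y)f_i\Bigr\|^2\frac{dy}y\\
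&\ll\frac Nd\sum_Q\int_0^\infty\Bigl\|\sum_{Q_i=Q}w_i(x)f_i\Bigr\|^2dx=\frac Nd\,\mathcal M.
\end{align*}
The first step is \eqref{finiteL2}. The second is \eqref{realL2}, applied for each $n$ to $w=\sum_{Q_i=Q}f_i(n)w_i$. The last is orthogonality. Summing over $d\leq P$ completes the proof.
\end{proof}

The case of a single function will be used twice.

\begin{lemma}\label{single}
Let $f$ be primitive of modulus $Q$ and let $w$ be a $T$-weight. If $QT\leq Y$ and $X^{1/2}\leq Y\leq X$, then $S(f,w)\lesssim Y^{3/2}\|f\|$. In particular, uniformly for $\xi\in\Rr$,
\begin{equation}\label{miller}
\sum_{n\geq1}\lambda(1,n)e(\xi n)V\Bigl(\frac nX\Bigr)\lesssim(XZ)^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $d\mid Q$ the function $|f^{[d]}|^2$ is non-negative and has period $Q/d$. By \eqref{finiteL2}, its discrepancy is $\ll(Q/d)\|f^{[d]}\|^2\leq Q\|f\|^2$. Proposition \ref{key} gives
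$$|S(f,w)|^2\lesssim\bigl((QT)^3+XQT\bigr)\|f\|^2\ll Y^3\|f\|^2.$$
For \eqref{miller}, take $Y=(XZ)^{1/2}$. By Dirichlet's theorem, $\xi=a/Q+\theta$ with $(a,Q)=1$, $Q\leq Y/Z$ and $|\theta|\leq Z/(QY)$. Both $Z$ and $X|\theta|$ are at most $T=Y/Q$, so $V(x/X)e(\theta x)$ is a $T$-weight.
\end{proof}

\subsection{Approximating the frequencies}
Write
$$K_1(n)=\sum_{0\leq h<q_1}b_h\,e\Bigl(\frac{hn}{q_1}\Bigr),\qquad K_0(n)=\sum_{u\in\Fp}\kappa(u)\,e\Bigl(\frac{un}p\Bigr),$$
so that $\sum|b_h|^2=1$ and $\sum|\kappa(u)|^2\ll1$. Then
\begin{equation}\label{expansion}
\mcC=\sum_{h,u}b_h\kappa(u)\sum_{n\geq1}\lambda(1,n)\,e\Bigl(\Bigl(\frac h{q_1}+\frac up\Bigr)n\Bigr)V\Bigl(\frac nX\Bigr).
\end{equation}
The frequencies $h/q_1+u/p$ are multiples of $1/q$, and they are distinct modulo $1$. By \eqref{miller} and Cauchy--Schwarz,
\begin{equation}\label{discard}
\text{any set of $\lesssim q_1$ pairs $(h,u)$ contributes $\lesssim(XZ)^{3/4}q_1^{1/2}$ to \eqref{expansion}.}
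\end{equation}
This proves the theorem if $K_0$ is proportional to an additive character. We may therefore assume that $\mcF$ is \emph{Fourier}, that is, not geometrically isomorphic to the Artin--Schreier sheaf of an additive character, trivial or not.

For $\alpha\in\Fp$ and $\beta\in\Fpt$, put $H_{\alpha,\beta}(0)=0$ and
$$H_{\alpha,\beta}(v)=\sum_{t\in\Fpt}\kappa(\alpha+\ov t)\,e\Bigl(\frac{\beta t\ov v}p\Bigr)\qquad(v\in\Fpt).$$
The next statement is proved in \S\ref{sec-sqrt}.

\begin{proposition}\label{sqrt}
Let $\mcF$ be Fourier. There is a set $\Sigma\subset\Fp$ with $|\Sigma|\ll1$ such that, for all $\alpha,\alpha'\in\Fp\setminus\Sigma$, $\beta,\beta'\in\Fpt$ and $\delta\in\Fp$, the functions $H=H_{\alpha,\beta}$ and $H'=H_{\alpha',\beta'}$ satisfy
\begin{equation}\label{corr}
\sum_{v\in\Fp}H(v)\ov{H'(v-\delta)}\ll p^{1/2}+p\,\mathbf 1_{\delta=0}.
\end{equation}
\end{proposition}

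Set
$$C=\Bigl(\frac X{pZ}\Bigr)^{1/2},\qquad M=\frac{q_1}C.$$
By \eqref{range} we have $C\geq p$ and $M\leq p^{1/2}$. For each $h$, Dirichlet's theorem applied to $ph/q_1$ provides coprime integers $a_h,c_h$ such that
$$1\leq c_h\leq C,\qquad |m_h|\leq M,\qquad\text{where}\quad m_h=phc_h-a_hq_1.$$
Consequently
\begin{equation}\label{approx}
\frac h{q_1}+\frac up=\frac{a_h+uc_h}{c_hp}+\theta_h,\qquad\theta_h=\frac{m_h}{c_hq},\qquad X|\theta_h|\leq\frac{ZC}{c_h}.
\end{equation}
When $p\nmid c_h$, let $\alpha_h=-a_h\ov{c_h}\in\Fp$. The fraction $(a_h+uc_h)/(c_hp)$ is then in lowest terms for every $u\neq\alpha_h$.

\subsection{The exceptional frequencies}
Call $h$ \emph{exceptional} if $m_h\neq0$ and either $p\mid c_h$ or $\alpha_h\in\Sigma$.

\begin{lemma}\label{count}
The number of exceptional $h$ is $\lesssim q_1/p$.
\end{lemma}

\begin{proof}
Fix the value $m$ of $m_h$. Since $0<|m|\leq M<p$, it is prime to $p$. If $p\nmid c_h$, then $m\equiv\alpha_hq_1c_h\mods p$, so $\alpha_h$ determines $c_h$ modulo $p$. For exceptional $h$, the integer $c_h$ therefore lies in one of at most $|\Sigma|+1$ classes modulo $p$. As $C\geq p$, it takes $O(C/p)$ values $c$.

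Given $m$ and $c$, the congruence $phc\equiv m\mods{q_1}$ has $(c,q_1)$ solutions if $(c,q_1)\mid m$, and none otherwise. So it has at most $(m,q_1)$ solutions. The total is
$$\ll\frac Cp\sum_{0<|m|\leq M}(m,q_1)\ll\frac{CM}p\tau(q_1)=\frac{q_1}p\tau(q_1).\qedhere$$
\end{proof}

If $m_h=0$ then $c_h\mid q_1$. Hence $p\nmid c_h$ for every non-exceptional $h$, and for such $h$ we define
$$f_h(n)=b_h\sum_{u\neq\alpha_h}\kappa(u)\,e\Bigl(\frac{(a_h+uc_h)n}{c_hp}\Bigr),\qquad w_h(x)=V\Bigl(\frac xX\Bigr)e(\theta_hx).$$
The function $f_h$ is primitive of modulus $c_hp$. By Lemma \ref{count}, there are $\lesssim q_1$ pairs $(h,u)$ for which $h$ is exceptional or $u=\alpha_h$. Removing them by \eqref{discard}, and using \eqref{approx} for the others, we obtain
\begin{equation}\label{reduced}
\Bigl|\mcC-\sum_{h\text{ non-exceptional}}S(f_h,w_h)\Bigr|\lesssim(XZ)^{3/4}q_1^{1/2}.
\end{equation}

\subsection{Contribution of the frequencies with $m_h=0$}
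Here $w_h(x)=V(x/X)$ is a $Z$-weight independent of $h$. Group these $h$ according to the divisor $c=c_h$ of $q_1$. In each group, $\sum f_h$ is primitive of modulus $cp$. It is a part of the Fourier expansion of $K$, so its norm is at most $\|K\|\ll1$. Lemma \ref{single} with $Y=CpZ=(XZp)^{1/2}$ gives
\begin{equation}\label{zero}
\sum_{m_h=0}S(f_h,w_h)\lesssim(XZp)^{3/4}.
\end{equation}

\subsection{Contribution of the frequencies with $m_h\neq0$}
Split the remaining $h$ into $O(\log X)$ sets on which $C'/2<c_h\leq C'$, where $1\leq C'\leq C$. In this subsection $h$ and $h'$ run over one such set; note that $\alpha_h,\alpha_{h'}\notin\Sigma$. By \eqref{approx}, Proposition \ref{key} applies to $(f_h,w_h)$ with
$$P=C'p,\qquad T=\frac{ZC}{C'},\qquad PT=(XZp)^{1/2}.$$

\subsubsection{Bounding $\mathcal M$}
By Parseval's identity,
$$\mathcal M\ll\sum_{\rho\in\Qq/\Zz}\int_X^{2X}\Bigl|\sum_{(h,u)}b_h\kappa(u)e(\theta_hx)\Bigr|^2dx,$$
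where the inner sum is over the pairs with $u\neq\alpha_h$ and $(a_h+uc_h)/(c_hp)\equiv\rho\mods1$. For two distinct such pairs, \eqref{approx} shows that $\theta_h-\theta_{h'}$ is a non-zero multiple of $1/q$. The terms of the inner sum are therefore orthogonal on every interval of length $q$. Covering $[X,2X]$ by such intervals, we get
\begin{equation}\label{Mbound}
\mathcal M\ll(X+q)\sum_{h,u}|b_h\kappa(u)|^2\ll X.
\end{equation}

\subsubsection{Bounding $\mathcal D$}
Let $d$ divide both $c_hp$ and $c_{h'}p$, and write $(a,c,\alpha)=(a_h,c_h,\alpha_h)$. We claim that
\begin{equation}\label{shape}
f_h^{[d]}(n)=\frac{b_h}{\sqrt{kp}}\sumstar_{y\mods k}\ \sum_{v\in\Fp}\eta(y)H(v)\,e\Bigl(n\Bigl(\frac yk+\frac vp\Bigr)\Bigr),\qquad k\mid c,\quad|\eta(y)|=1,
\end{equation}
and likewise for $h'$ with $k',\eta',H'$, where $H$ and $H'$ satisfy \eqref{corr}. There are two cases.

\smallskip
-- If $p\nmid d$, let $k=c/d$. We have $a+uc\equiv a\mods k$ and $a+uc\equiv c(u-\alpha)\mods p$, so the Chinese Remainder Theorem gives
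$$\Kl_2\bigl(\ov{(a+uc)}\,n;kp\bigr)=\Kl_2\bigl(\ov{ap^2}\,n;k\bigr)\Kl_2\bigl(\ov{ck^2(u-\alpha)}\,n;p\bigr).$$
Opening both Kloosterman sums and putting $u=\alpha+\ov t$, we find \eqref{shape} with $H=H_{\alpha,\beta}$ and $\beta=\ov{ck^2}$. Proposition \ref{sqrt} gives \eqref{corr}.

\smallskip
-- If $p\mid d$, let $k=cp/d$. Then $f_h^{[d]}(n)=b_h\bigl(K_0(0)-\kappa(\alpha)\bigr)\Kl_2(\ov an;k)$. This is \eqref{shape} with $H$ supported at $0$ and $H(0)\ll p^{1/2}$, so \eqref{corr} is obvious.

\smallskip
Now let $L=[k,k']$, which is prime to $p$, and expand
$$g(n):=f_h^{[d]}(n)\ov{f_{h'}^{[d]}(n)}=\sum_{-Lp/2<j\leq Lp/2}g_j\,e\Bigl(\frac{jn}{Lp}\Bigr).$$
The congruence
$$\frac yk-\frac{y'}{k'}+\frac{v-v'}p\equiv\frac j{Lp}\mods1$$
determines $\delta=v-v'\in\Fp$, which vanishes exactly when $p\mid j$. It also determines $y/k-y'/k'$ modulo $1$, which leaves at most $kk'/L$ pairs $(y,y')$. By \eqref{shape} and \eqref{corr},
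$$g_j\ll|b_hb_{h'}|\frac{\sqrt{kk'}}{Lp}\bigl(p^{1/2}+p\,\mathbf 1_{p\mid j}\bigr).$$
In particular $g_0\ll|b_hb_{h'}|$. Summing geometric series, we deduce that
$$D(g)\ll|g_0|+\sum_{j\neq0}|g_j|\frac{Lp}{|j|}\lesssim|b_hb_{h'}|\sqrt{kk'p}\leq|b_hb_{h'}|\,C'p^{1/2}.$$
For each pair $(h,h')$ there are at most $\tau(c_hp)\lesssim1$ values of $d$, and $(\sum|b_h|)^2\leq q_1$. Hence
\begin{equation}\label{Dbound}
\mathcal D\lesssim q_1C'p^{1/2}.
\end{equation}

\subsection{Bounding $\mcC$: conclusion}
Insert \eqref{Mbound} and \eqref{Dbound} in Proposition \ref{key}. The last term there is negligible, since $\sum\|f_h\|\ll q_1^{1/2}$. As $TC'p^{1/2}=(XZ)^{1/2}$, each dyadic set satisfies
$$\Bigl|\sum_hS(f_h,w_h)\Bigr|^2\lesssim(XZp)^{3/2}+X(XZ)^{1/2}q_1.$$
Together with \eqref{reduced} and \eqref{zero}, this gives $\mcC\lesssim(XZ)^{3/4}(p^{3/4}+q_1^{1/2})$, which is Theorem \ref{main}. \qed

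\section{Square-root cancellation in the sums modulo $q_0$}\label{sec-sqrt}

It remains to prove Proposition \ref{sqrt}. In this section a \emph{sheaf} is a geometrically irreducible middle extension sheaf on $\Aa^1_{\Fp}$, pure of weight $0$, with complexity bounded in terms of $C_0$. Its trace function is $O(1)$. The pull-back of a sheaf by an element of $\mathrm{PGL}_2(\Fp)$, taken as a middle extension, is again a sheaf. We use four standard facts.
\begin{enumerate}
\item[(A)] If two sheaves are not geometrically isomorphic, their trace functions $t_1,t_2$ satisfy $\sum_{v\in\Fp}t_1(v)\ov{t_2(v)}\ll p^{1/2}$. This is Deligne's Riemann Hypothesis \cite{Del}; see \cite[Cor.~6.6]{Pol}.
\item[(B)] If $\mcG$ is a Fourier sheaf with trace function $G$, its Fourier transform $\widehat\mcG$ is a Fourier sheaf with trace function $-\widehat G$. See \cite[Lemma 8.1, Prop.~8.2]{FKM}.
\item[(C)] If a Fourier sheaf $\mcG$ is unramified at $\infty$, then $\widehat\mcG$ is lisse on $\Gm$ and tame at $0$. This is a special case of Laumon's description of the local monodromy of a Fourier transform \cite[Prop.~2.3.2.1, Thm.~2.4.3]{Lau}; see also \cite[\S\S7.3--7.5]{Kat}.
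\item[(D)] A sheaf which is lisse on $\Aa^1$ and tame at $\infty$ is geometrically trivial, because the tame fundamental group of $\Aa^1$ over $\ov{\mathbf F}_p$ is trivial.
\end{enumerate}

Let $\Sigma$ be the set of $\alpha\in\Fp$ such that $\widehat\mcF$ is ramified at $-\alpha$. By (B) we have $|\Sigma|\ll1$.

\begin{lemma}\label{sing}
Let $\alpha\in\Fp\setminus\Sigma$ and $\beta\in\Fpt$. There is a sheaf $\mcH$, lisse on $\Gm$ and ramified at $0$, whose trace function equals $H_{\alpha,\beta}(v)+O(p^{-1/2})$ for $v\in\Fpt$.
\end{lemma}

\begin{proof}
Let $\mcG$ be the pull-back of $\widehat\mcF$ by $t\mapsto-\alpha-1/t$. Since $\widehat{K_0}(-u)=p^{1/2}\kappa(u)$, its trace function at $t\neq0$ is $-p^{1/2}\kappa(\alpha+\ov t)$. The sheaf $\mcG$ is geometrically non-trivial because $\widehat\mcF$ is, and it is unramified at $\infty$ because $\alpha\notin\Sigma$. A non-trivial Artin--Schreier sheaf is ramified at $\infty$, so $\mcG$ is Fourier.

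Let $\mcH$ be the pull-back of $\widehat\mcG$ by $v\mapsto\beta/v$. By (B) it is geometrically non-trivial and has the required trace function, the error coming from the term $t=0$. By (C) it is lisse on $\Gm$ and tame at $\infty$. By (D) it must be ramified at $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sqrt}]
Let $\mcH$ and $\mcH'$ be the sheaves that Lemma \ref{sing} attaches to $H$ and $H'$. The lemma shows that $H,H'\ll1$, which settles the case $\delta=0$. It also shows that replacing $H$ and $H'$ by the two trace functions changes the sum in \eqref{corr} by $O(p^{1/2})$. The only finite singularity of $\mcH$ is $0$, while that of $[v\mapsto v-\delta]^*\mcH'$ is $\delta$. For $\delta\neq0$ these two sheaves are therefore not geometrically isomorphic, and (A) gives \eqref{corr}.
\end{proof}

\begin{thebibliography}{KLMS}

\bibitem[BK]{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019); arXiv:1706.01245.

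\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[FKM]{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. \textbf{25} (2015); arXiv:1207.0617.

\bibitem[Gol]{Gol} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $\GL(n,\Rr)$}, Cambridge University Press, 2006.

\bibitem[Hua]{Hua} B. Huang, \emph{Uniform bounds for $\GL(3)\times\GL(2)$ $L$-functions}, arXiv:2104.13025.

\bibitem[Jut]{Jut} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute of Fundamental Research, 1987.

\bibitem[Kat]{Kat} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies \textbf{124}, Princeton University Press, 1990.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to a paper of H. Kim, J. Amer. Math. Soc. \textbf{16} (2003).

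\bibitem[KLMS]{KLMS} E. Kowalski, Y. Lin, Ph. Michel and W. Sawin, \emph{Periodic twists of $\GL_3$-automorphic forms}, Forum Math. Sigma \textbf{8} (2020); arXiv:1905.05080.

\bibitem[Lau]{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987).

\bibitem[LM1]{LM1} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli}, Ramanujan J. \textbf{63} (2024).

\bibitem[LM2]{LM2} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli, II}, arXiv:2605.06363.

\bibitem[LMS]{LMS} Y. Lin, Ph. Michel and W. Sawin, \emph{Algebraic twists of $\GL_3\times\GL_2$ $L$-functions}, Amer. J. Math. \textbf{145} (2023).

\bibitem[Mil]{Mil} S. D. Miller, \emph{Cancellation in additively twisted sums on $\GL(n)$}, Amer. J. Math. \textbf{128} (2006).

\bibitem[MS]{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$}, Ann. of Math. (2) \textbf{164} (2006).

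\bibitem[Mun]{Mun} R. Munshi, \emph{The circle method and bounds for $L$-functions, II: Subconvexity for twists of $\GL(3)$ $L$-functions}, Amer. J. Math. \textbf{137} (2015).

\bibitem[Pol]{Pol} D. H. J. Polymath, \emph{New equidistribution estimates of Zhang type}, Algebra Number Theory \textbf{8} (2014); arXiv:1402.0811.

\end{thebibliography}

\end{document}
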